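\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{example}{Example}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dlog}{\operatorname{dlog}}

\begin{document}

\title{Classification of Quadratic Pseudo-Planar Functions and Commutative Semifields of Even Order with a Large Middle Nucleus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quadratic pseudo-planar functions describe the commutative semifields of even order. All known examples belong to the Kantor family, which includes the finite fields. We prove that this family contains every commutative semifield of even order that has dimension $t$ over a subfield $\gf_q$ of its middle nucleus with $q>2t^4$. In particular, it contains every commutative semifield of order $2^n$ whose middle nucleus has at least $n^4$ elements. Nothing is assumed about the center. For every $t$ and all but finitely many $q$, this determines the pseudo-planar functions in Qu's general family and answers his question about new examples in the negative. For all $q\ge8$ and all $t$, we reduce the classification to the case of $\gf_q$-bilinear multiplication. We also show that the center of a commutative semifield of even order is either $\gf_2$ or the whole middle nucleus.
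\end{abstract}

\section{Introduction}

Planar functions in the classical sense do not exist in characteristic two. Zhou \cite{Zhou} found the following substitute, whose name is due to Abdukhalikov \cite{Abd}.

\begin{Def}
A function $F:\gf_{2^n}\to\gf_{2^n}$ is \emph{pseudo-planar} if $x\mapsto F(x+a)+F(x)+ax$ is bijective whenever $a\neq0$.
\end{Def}

Such a function yields a projective plane, a relative difference set and a complete set of mutually unbiased bases. Suppose that $F$ is \emph{quadratic}, that is, a sum of terms $cx^{2^i+2^j}$ with $0\le i<j<n$. Then $F$ is pseudo-planar exactly when
$$x\star_F y=xy+F(x+y)+F(x)+F(y)$$
is a presemifield multiplication. Up to isotopy, every commutative semifield of even order arises in this way \cite{Abd,Zhou}.

New commutative semifields of odd order continue to be found, see for instance \cite{GK}. In even order, to our knowledge, the following construction accounts for every known example.

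\begin{result}\label{res_Kantor}\cite{Kantor,KW,Zhou}
Let $\gf_{2^n}=K_0\supset K_1\supset\cdots\supset K_r$ be fields with $r\ge0$ and $[K_0:K_r]$ odd, and let
\begin{equation}\label{eq_f}
f(x)=\sum_{i=1}^r\tr_{K_0/K_i}(\zeta_ix),\qquad \zeta_i\in K_0^\ast .
\end{equation}
Then $(xf(x))^2$ is pseudo-planar. Its presemifield has the multiplication
$$x\circ_f y=xy+\bigl(xf(y)+yf(x)\bigr)^2 .$$
\end{result}

These presemifields and their isotopes form the \emph{Kantor family}. The choice $r=0$ gives the field. If $K_r\supseteq\gf_q$, we call \eqref{eq_f} a \emph{Kantor polynomial over $\gf_q$}.

Throughout, $q=2^m$ and $n=tm$. Qu \cite{Qu} studied the general family
\begin{equation}\label{eq_family}
F(x)=\sum_{j=1}^{t-1}\ \sum_{i=0}^{(t-j)m-1}c_{j,i}\,x^{2^i(q^j+1)}\in\gf_{2^n}[x],
\end{equation}
whose semifields have $\gf_q$ in the middle nucleus. He asked whether it contains a pseudo-planar function inequivalent to those of Result \ref{res_Kantor} \cite[Section V]{Qu}. The closest earlier classification results concern small values of $t$.

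\begin{result}\label{res_known}
A commutative semifield of even order $q^t$ with $\gf_q$ in its middle nucleus is a field in each of the following cases.

1) $t=2$ (Cohen and Ganley \cite{CG}).

2) $t=3$, and the center contains $\gf_q$ (Menichetti \cite{Men}).

3) $t=3$, $q=q_0^s$ with $q_0>2\cdot3^{4s}$, and the center contains $\gf_{q_0}$ (Pepe \cite{Pepe}).

4) $t=4$, $q\le8$, and the center contains $\gf_q$ (by computer, see \cite{LS}).
\end{result}

Li, Li, Qu and Li \cite{LLQL} settled four subfamilies of \eqref{eq_family} with $t\le4$ for large $q$, and Bartoli and Schmidt \cite{BS} classified the pseudo-planar polynomials of small degree. These two papers and \cite{Pepe} count points on varieties. The obstacle to treating all of \eqref{eq_family} in that way is that the center may be $\gf_2$. Every automorphism of $\gf_q$ may then occur in the multiplication, and the degrees of the varieties grow with $q$.

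We remove this obstacle and obtain a classification in every dimension.

\begin{Th}\label{th_main}
Let $q=2^m>2t^4$. Every commutative semifield of order $q^t$ whose middle nucleus contains $\gf_q$ is isotopic to $(\gf_{q^t},+,\circ_f)$ for a Kantor polynomial $f$ over $\gf_q$. In particular, a commutative semifield of order $2^n$ whose middle nucleus has at least $n^4$ elements belongs to the Kantor family.
\end{Th}

For functions we have the following explicit form. For $0\le r<m$, let $F_r$ be the sum of the terms of \eqref{eq_family} with $i\equiv r\pmod m$.

\begin{Th}\label{th_fun}
Let $F$ be as in \eqref{eq_family}, with $t\ge2$.

1) If $q\ge8$ and $F$ is pseudo-planar, then $F=F_0+F_1$, and $F_0$ is pseudo-planar.

2) If $q>2t^4$, then $F$ is pseudo-planar if and only if there are an $\gf_q$-linear bijection $\theta$ of $\gf_{2^n}$ and a Kantor polynomial $f$ over $\gf_q$ such that
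\begin{equation}\label{eq_explicit}
x\star_Fy=\Bigl(\theta^{-1}\bigl(\sqrt{\theta(x)\circ_f\theta(y)}\,\bigr)\Bigr)^2\quad\text{for all }x,y .
\end{equation}
\end{Th}

Thus, for each $t$, the answer to Qu's question is negative with at most finitely many exceptions. We do not settle the range $q\le2t^4$. For $8\le q\le 2t^4$ we reduce it to the case of $\gf_q$-bilinear multiplication (Corollary \ref{cor_reduction}).

The main idea is to deform the semifield. We express the absence of zero divisors as a single identity in a truncated polynomial ring. The middle nucleus gives this identity extra symmetries, which allow us to attach an indeterminate to each automorphism of $\gf_q$ occurring in the multiplication. The deformed determinants are units in a Laurent polynomial ring, and hence monomials. This eliminates all but two of the automorphisms. Point counting is then needed only for a hypersurface of degree $t$. Finally, the chain of subfields is recovered by a combinatorial argument.

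Section II fixes notation. Section III develops the deformation method, and Section IV carries out the classification in two cases. Theorems \ref{th_main} and \ref{th_fun} are deduced in Section V. Section VI gives applications, and Section VII states what remains open.

\section{Preliminaries}

We write $\tr_{n/m}$ for the trace from $\gf_{2^n}$ to $\gf_{2^m}$, and $[t]$ for $\{1,\dots,t\}$. All rings have characteristic two. An \emph{alternating} matrix is a symmetric matrix with zero diagonal.

\subsection{Presemifields and Spread Sets}

A \emph{presemifield} is a finite abelian group $V$ with a biadditive multiplication $\star$ without zero divisors. It is a \emph{semifield} if it has an identity. Two multiplications are \emph{isotopic} if $x\star y=L(\alpha(x)\circ\beta(y))$ for additive bijections $\alpha,\beta,L$.

The \emph{middle nucleus} of a semifield is the field of all $\lambda$ with $(x\star\lambda)\star y=x\star(\lambda\star y)$ for all $x,y$. The \emph{center} of a commutative semifield consists of those $\lambda$ in the middle nucleus that also satisfy $(\lambda\star x)\star y=\lambda\star(x\star y)$ for all $x,y$.

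Let $V$ be an $\gf_q$-space of dimension $t$. We call a commutative presemifield on $V$ \emph{balanced} if $(\lambda x)\star y=x\star(\lambda y)$ for all $\lambda\in\gf_q$. A commutative semifield with $\gf_q$ in its middle nucleus is balanced. So is $\star_F$ for a pseudo-planar $F$ of the form \eqref{eq_family}.

\begin{Def}
A \emph{spread set} over $\gf_q$ is an additive group $\M$ of $q^t$ symmetric $\gf_q$-bilinear forms on $V$ whose nonzero members are nondegenerate. It is \emph{linear} if it is an $\gf_q$-space. It is \emph{classical} if, for some $\gf_q$-linear identification of $V$ with $\gf_{2^n}$, it consists of the forms $\tr_{n/m}(cxy)$ with $c\in\gf_{2^n}$.
\end{Def}

For $x\ne0$, the map $M\mapsto M(x,\cdot)$ from $\M$ to the dual space $V^\ast$ is injective, and hence bijective.

We shall use the following standard fact. Let $K\subseteq K'$ be finite fields and let $M$ be a symmetric $K$-bilinear form on a $K'$-space, with $M(\lambda x,y)=M(x,\lambda y)$ for all $\lambda\in K'$. Then
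\begin{equation}\label{eq_lift}
M(\lambda x,y)=\tr_{K'/K}\bigl(\lambda M'(x,y)\bigr),\qquad\lambda\in K',
\end{equation}
defines a symmetric $K'$-bilinear form $M'$, which is nondegenerate if $M$ is.

Let $\star$ be a balanced presemifield. Apply \eqref{eq_lift} with $K=\gf_2$ and $K'=\gf_q$ to the forms $\ell(x\star y)$, where $\ell:V\to\gf_2$ is additive. The resulting forms are the \emph{spread set of $\star$} (compare \cite{Kantor}). If $\star$ and $\circ$ have the same spread set, then by duality $x\star y=L(x\circ y)$ for an additive bijection $L$.

\begin{Lemma}\label{le_normal}
Fix a basis of $V$. The matrices of a spread set $\M$ can be written uniquely as
\begin{equation}\label{eq_normal}
M_z=\diag(z_1^2,\dots,z_t^2)+\sum_{k\in\Z_m}A_k(z),\qquad z\in\gf_q^t,
\end{equation}
where $A_k(z)$ is alternating and its entries are linear forms in $z_1^{2^k},\dots,z_t^{2^k}$.
\end{Lemma}
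\begin{IEEEproof}
The pairing $(M,x)\mapsto\tr_{m/1}(M(x,x))$ on $\M\times V$ is biadditive. For $x\neq0$, the value $M(x,x)$ runs over $\gf_q$. Since $|\M|=|V|$, the pairing is perfect. Hence no nonzero $M\in\M$ has zero diagonal, and taking square roots of the diagonal entries is an additive bijection $\M\to\gf_q^t$. The off-diagonal entries are therefore additive functions of $z$. Each such function is uniquely a linear combination of the $z_i^{2^k}$.
\end{IEEEproof}

\begin{Lemma}\label{le_field}
A balanced presemifield is isotopic to a field if and only if its spread set is classical.
\end{Lemma}
\begin{IEEEproof}
The ``if'' part is clear. Conversely, let $x\star y=L(\alpha(x)\beta(y))$ with $\alpha,\beta:V\to\gf_{2^n}$. By commutativity, $\beta$ is a constant multiple of $\alpha$, so we may take $\beta=\alpha$. Since $\star$ is balanced, $\alpha(\lambda x)/\alpha(x)$ does not depend on $x\ne0$. As a function of $\lambda\in\gf_q$ it is a field embedding, so it equals $\lambda^{2^j}$ for some $j$. Then $x\mapsto\alpha(x)^{2^{n-j}}$ is the required identification.
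\end{IEEEproof}

\subsection{Other Results}

Put $z_{i,a}=z_i^{2^a}$ for $i\in[t]$ and $a\in\Z_m$, and call $a$ the \emph{level} of this variable. Every function $\gf_q^t\to\gf_q$ is uniquely a linear combination of squarefree monomials in the $z_{i,a}$. The terms of highest degree form its \emph{leading part}.

The relation $z_{i,a}^2=z_{i,a+1}$ lowers degrees. Consequently, if the product of the leading parts of $g$ and $g'$ is nonzero after the monomials that are not squarefree have been discarded, then $gg'\ne0$. Squaring a function squares its coefficients and raises all levels by one.

\begin{Lemma}\cite[Theorem 5.4]{CM}\label{le_CM}
An absolutely irreducible polynomial of degree $\delta$ in $\gf_q[X_1,\dots,X_s]$ has a zero in $\gf_q^s$ if $q>2\delta^4$.
\end{Lemma}

\section{A Deformation Approach to Spread Sets}

\subsection{A Determinant Criterion}

For a commutative ring $K$, let
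$$\Lambda=K[e_1,\dots,e_s]/(e_1^2,\dots,e_s^2).$$
The monomials $e_I=\prod_{i\in I}e_i$ form a basis. Let $\int g$ denote the coefficient of $e_{[s]}$ in $g$. The pairing $(g,g')\mapsto\int gg'$ is perfect.

In characteristic two, the derivations $\partial_i=\partial/\partial e_i$ are well defined on $\Lambda$. We may therefore use differential forms in $de_1,\dots,de_s$. Since $\partial_ig$ does not involve $e_i$, we have $\int\partial_ig=0$. For a unit $g$, put $\dlog g=g^{-1}dg$. A unit with constant term $1$ is determined by $\dlog g$, because $dg=0$ only for constant $g$.

For $z\in K^s$ and an alternating matrix $A$, let $M=\diag(z_i^2)+A$ and
$$T(z,A)=\prod_i(1+z_ie_i)\prod_{i<j}(1+A_{ij}e_ie_j),\qquad P(z,A)=\int T(z,A).$$
The coefficients of $T(z,A)$ are a version of the classical spinor coordinates \cite{Che}. Explicitly, $P(z,A)$ is a sum over the matchings of $[s]$, in which an edge $ij$ contributes a factor $A_{ij}$ and an unmatched point $i$ contributes $z_i$. In the expansion of $\det M$, a permutation cancels against its inverse unless the two coincide. Hence
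\begin{equation}\label{eq_root}
P(z,A)^2=\det M .
\end{equation}
Working factor by factor, we also get $T(z+z',A+A')=T(z,A)T(z',A')$ and
\begin{equation}\label{eq_dT}
\partial_iT(z,A)=\bigl(z_i+(Me)_i\bigr)\,T(z,A),
\end{equation}
where $e$ is the column vector $(e_1,\dots,e_s)^{\mathsf T}$.

The next lemma plays the role that the vanishing of principal minors plays in Payne's determination of translation ovals \cite{Payne}.

\begin{Lemma}\label{le_crit}
Let $K$ be a field, and let $Z\subset K^n$ be an additive subgroup of order $2^n$ that spans $K^n$. Let $B_1,\dots,B_n$ be symmetric $n\times n$ matrices such that $B(z)=\sum_iz_iB_i$ has diagonal $(z_1^2,\dots,z_n^2)$ for every $z\in Z$. Let $R(e)$ be the matrix with entries $R(e)_{ij}=(B_ie)_j$. Then $\det B(z)=1$ for all $z\in Z\setminus\{0\}$ if and only if
\begin{equation}\label{eq_crit}
\det(I+R(e))=1+e_1\cdots e_n\quad\text{in }\Lambda .
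\end{equation}
\end{Lemma}
\begin{IEEEproof}
Write $J=\det(I+R(e))$. For $z\in Z$, let $T_z=T(z,A)$, where $A$ is the off-diagonal part of $B(z)$. By \eqref{eq_root}, the equation $\det B(z)=1$ is equivalent to
\begin{equation}\label{eq_one}
\int T_z\,(1+e_1\cdots e_n)=0 .
\end{equation}

The forms $\omega_i=de_i+\sum_j(B_ie)_j\,de_j$ are closed because the $B_i$ are symmetric. Their wedge product is $J\,de_1\wedge\cdots\wedge de_n$. By \eqref{eq_dT}, we have $dT_z=T_z\sum_iz_i\omega_i$. Let $z\ne0$, say $z_1\neq0$. Then
$$z_1T_z\,\omega_1\wedge\cdots\wedge\omega_n=dT_z\wedge\omega_2\wedge\cdots\wedge\omega_n=d(T_z\,\omega_2\wedge\cdots\wedge\omega_n).$$
Thus $T_zJ$ is a sum of partial derivatives, and so
\begin{equation}\label{eq_TJ}
\int T_zJ=0\quad\text{for all }z\in Z\setminus\{0\}.
\end{equation}
This shows that \eqref{eq_crit} implies \eqref{eq_one} for all $z\neq0$.

For the converse, note that $T_{z+z'}=T_zT_{z'}$, so the $T_z$ span a subalgebra of $\Lambda$. The linear parts of the elements $T_z-1$ span all linear forms, so this subalgebra is $\Lambda$. As $|Z|=\dim\Lambda$, the $T_z$ form a basis. Hence the space orthogonal to all $T_z$ with $z\ne0$ has dimension one. By \eqref{eq_one} and \eqref{eq_TJ}, it contains both $1+e_1\cdots e_n$ and $J$. Both have constant term $1$, so they are equal.
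\end{IEEEproof}

\subsection{Deforming a Spread Set}

Let $\M$ be a spread set in the form \eqref{eq_normal}. Its \emph{linear part} consists of the matrices
$$N_z=\diag(z_1^2,\dots,z_t^2)+A_1(z).$$
They form an $\gf_q$-space, but we do not yet know that they are nonsingular for $z\neq0$. With an indeterminate $\tau$, define functions $P_j:\gf_q^t\to\gf_q$ by
\begin{equation}\label{eq_Pj}
P\Bigl(z,\ A_1(z)+\tau\sum_{k\ne1}A_k(z)\Bigr)=\sum_{j\ge0}P_j(z)\tau^j .
\end{equation}

\begin{Prop}\label{prop_mono}
For each $z\ne0$, the polynomial \eqref{eq_Pj} has exactly one nonzero term. In particular, $P_0P_j=0$ as a function for every $j\ge1$.
\end{Prop}
\begin{IEEEproof}
Index the $n$ coordinates by $[t]\times\Z_m$, and write $\ell(p)$ for the level of an index $p$. Let $Z$ be the image of $\gf_q^t$ under $z\mapsto(z_{i,a})$. It spans $\gf_q^n$, since the functions $z_{i,a}$ are linearly independent.

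Let $B(z)$ be the block diagonal matrix whose block of level $a$ is obtained by raising the entries of $M_z$ to the power $2^a$. Write $B(z)=\sum_pz_pB_p$. For $z\ne0$ we have $\det B(z)=(\det M_z)^{q-1}=1$. Hence \eqref{eq_crit} holds.

Now let $K=\gf_q(\lambda_a:a\in\Z_m)$, with independent indeterminates $\lambda_a$. Define $B'_p$ by multiplying the block of level $a$ in $B_p$ by $\lambda_{\ell(p)}/\lambda_{a+1}$, for every $a$. This block has a nonzero diagonal only if $\ell(p)=a+1$. The diagonals are therefore unchanged, and the $B'_p$ also satisfy the hypotheses of Lemma \ref{le_crit}.

A column of $R(e)$ of level $a$ involves only the $e_p$ of level $a$. It follows that the matrix attached to the $B'_p$ is
$$R'(e)=\Delta\, R(e')\,\Delta^{-1},\qquad\text{where}\quad \Delta=\diag(\lambda_{\ell(p)}),\quad e'_p=\frac{\lambda_{\ell(p)}}{\lambda_{\ell(p)+1}}\,e_p .$$
Since $\prod_pe'_p=\prod_pe_p$, the identity \eqref{eq_crit} holds for $R'$ as well. By Lemma \ref{le_crit}, the matrix $\sum_pz_pB'_p$ has determinant $1$ for every $z\ne0$.

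Fix such a $z$. The determinants of the $m$ blocks are Laurent polynomials in the $\lambda_a$, and their product is $1$. By \eqref{eq_root} applied to the block of level $0$,
$$P\Bigl(z,\ \sum_k\frac{\lambda_k}{\lambda_1}A_k(z)\Bigr)$$
is a unit of the Laurent polynomial ring. It is therefore a nonzero constant times a monomial. Now put $\lambda_1=1$ and $\lambda_k=\tau$ for $k\neq1$. The last assertion follows because $P_0(0)=0$.
\end{IEEEproof}

\subsection{The Structure of a Spread Set}

From now on $\Lambda$ has $t$ variables. Write
$$T_z=T(z,A_1(z))=\sum_{I\subseteq[t]}p_I(z)\,e_I,$$
so that $P_0=p_{[t]}$. The entries of $A_1(z)$ have degree at most one in the $z_{i,a}$. Hence the leading part of $p_I$ is $\prod_{i\in I}z_{i,0}$.

\begin{Lemma}\label{le_levels}
Let $m\ge3$, and let $g=\sum_Ip_I\cdot(c_I+L_I)$, where $c_I\in\gf_q$ and $L_I$ is a linear form in the variables of nonzero level. If $gP_0=0$, then all $c_I$ and $L_I$ vanish.
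\end{Lemma}
\begin{IEEEproof}
The functions $p_I$ and $p_Iz_{i,a}$ with $a\ne0$ have distinct monomials as their leading parts. Each of these monomials involves at most two levels. If some coefficient is nonzero, then the leading part of $g$ contains one of them. As $m\ge3$, there is a level $b$ that does not occur in it. The leading part of $P_0^{2^b}$ is $\prod_iz_{i,b}$, so $gP_0^{2^b}\neq0$. This contradicts $gP_0=0$.
\end{IEEEproof}

\begin{Th}\label{th_structure}
Let $q\ge8$, and let $\M$ be a spread set over $\gf_q$ of any dimension $t$. Then $A_k=0$ for $k\ne0,1$. Moreover,
\begin{equation}\label{eq_det}
\det\bigl(N_z+A_0(z)\bigr)=\det N_z
\end{equation}
as polynomials in $z_1,\dots,z_t$. In particular, the linear part of $\M$ is a spread set.
\end{Th}
\begin{IEEEproof}
Define quadratic elements $w_l$ and $H_z$ of $\Lambda$ by
$$\sum_{i<j}A_0(z)_{ij}e_ie_j=\sum_lz_lw_l,\qquad H_z=\sum_{k\ne0,1}\ \sum_{i<j}A_k(z)_{ij}e_ie_j .$$
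Let $U_z=T\bigl(z,A_1(z)+\tau\sum_{k\neq1}A_k(z)\bigr)$, so that $\int U_z$ is the polynomial \eqref{eq_Pj}. Put $\varepsilon_l=e_l+\tau w_l$. As $\varepsilon_l^2=0$, we may substitute $\varepsilon$ for $e$ in $T_z$. We compare the result $T_z(\varepsilon)$ with $U_z$. By \eqref{eq_dT} and the chain rule,
\begin{align*}
\dlog U_z&=(z+N_ze)\cdot de+\tau\,z\cdot dw+\tau\,dH_z,\\
\dlog T_z(\varepsilon)&=(z+N_ze)\cdot de+\tau\,z\cdot dw+\tau\,dC_z+\tau^2(N_zw)\cdot dw,
\end{align*}
where $C_z=w\cdot N_ze$ is cubic in $e$.

The form $(N_zw)\cdot dw$ is exact. Indeed, $e_I\,d(e_I)=0$ when $|I|\ge2$. Hence $w_l\,dw_l=d(w_l^{(2)})$, where $w_l^{(2)}$ is the sum of the products of the unordered pairs of distinct terms of $w_l$. Thus $(N_zw)\cdot dw=dD_z$ for the quartic element
$$D_z=\sum_{i<j}(N_z)_{ij}w_iw_j+\sum_lz_l^2w_l^{(2)} .$$
We also have $\dlog(1+ce_I)=c\,d(e_I)$ for $|I|\ge2$. Comparing logarithmic derivatives and constant terms gives
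\begin{equation}\label{eq_U}
U_z=T_z(\varepsilon)\prod_I(1+E_Ie_I),\qquad\text{where}\quad\sum_IE_Ie_I=\tau(H_z+C_z)+\tau^2D_z .
\end{equation}
The coefficients of $H_z$, $C_z$ and $D_z$ are linear forms in variables of nonzero level. Furthermore,
$$\int T_z(\varepsilon)=\sum_Ip_I(z)\int\varepsilon_I,$$
where $\int\varepsilon_I\in\gf_q[\tau]$ does not depend on $z$.

We now apply Proposition \ref{prop_mono} and Lemma \ref{le_levels} three times.

First, \eqref{eq_U} shows that $P_1$ equals $\int T_z(H_z+C_z)$ plus a linear combination of the $p_I$ with constant coefficients. Hence $H_z+C_z=0$. The two summands have different degrees in $e$, so $H_z=C_z=0$. This proves that $A_k=0$ for $k\neq0,1$.

Next, it follows that $P_2$ equals $\int T_zD_z$ plus a linear combination of the $p_I$ with constant coefficients. Hence $D_z=0$.

Finally, we now have $\sum_jP_j\tau^j=\sum_Ip_I\int\varepsilon_I$. The lemma applied to each $P_j$ with $j\ge1$ shows that $\int\varepsilon_I$ is independent of $\tau$. Thus $\int\varepsilon_I=\int e_I$ for all $I$.

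The coefficients of $C_z$ and $D_z$ vanish as linear forms in the $z_i^2$. The calculation leading to \eqref{eq_U} therefore gives $T(z,A_1(z)+\tau A_0(z))=T_z(\varepsilon)$ also when the $z_i$ are indeterminates. Applying $\int$, putting $\tau=1$ and squaring, we obtain \eqref{eq_det}.
\end{IEEEproof}

\begin{Cor}\label{cor_linear}
Let $\M$ be a spread set over $\gf_q$ with $q\ge8$. If $\lambda\M=\M$ for some $\lambda\in\gf_q\setminus\gf_2$, then $\M$ is linear.
\end{Cor}
\begin{IEEEproof}
The matrices $\lambda^2M_z$ and $M_{\lambda z}$ lie in $\M$ and have the same diagonal, so they are equal. By Theorem \ref{th_structure}, their difference is $(\lambda^2+\lambda)A_0(z)$. Hence $A_0=0$ and $M_z=N_z$.
\end{IEEEproof}

\section{Classification of Spread Sets}

By Theorem \ref{th_structure}, two tasks remain. We first determine the linear part, and then the term $A_0$.

\subsection{Case 1: Linear Spread Sets}

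\begin{Th}\label{th_linear}
If $q>2t^4$, then every linear spread set of dimension $t$ over $\gf_q$ is classical.
\end{Th}
\begin{IEEEproof}
We use induction on $t$. The case $t=1$ is trivial, so let $t\ge2$. Then $q>32$.

Linearity gives $M_{\lambda z}=\lambda^2M_z$, so $M_z=N_z$. Regard $N=N_z$ as a matrix of linear forms in $z_1^2,\dots,z_t^2$, and $P=P(z,A_1(z))$ as a form of degree $t$. All partial derivatives of $N$ vanish. Hence $\partial P/\partial z_j=p_{[t]\setminus\{j\}}$, and applying $\int$ to \eqref{eq_dT} gives
\begin{equation}\label{eq_grad}
N\,\nabla P=P\,z .
\end{equation}
The monomial $z_1\cdots z_t$ has coefficient $1$ in $P$. So $P$ does not lie in the ideal $(z_1^2,\dots,z_t^2)$, and $P$ is therefore squarefree over $\overline{\gf}_q$. Also, $P$ has no zero in $\gf_q^t\setminus\{0\}$. Lemma \ref{le_CM}, applied to $P(1,z_2,\dots,z_t)$, shows that $P$ is not absolutely irreducible. Thus $P=QQ'$ with coprime nonconstant forms $Q,Q'$ over $\overline{\gf}_q$.

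By \eqref{eq_grad}, the form $Q$ divides every entry of $N\nabla Q$. Comparing degrees, we find a constant matrix $\pi$ such that
$$Nu=\pi z,\qquad\text{where } u=\nabla Q/Q .$$
The Jacobian matrix $W$ of $u$ is symmetric, and differentiation gives $NW=\pi$. Hence $\pi N=NWN$ is symmetric.

The matrix $\pi$ is not scalar. Otherwise, if $\pi=cI$, then \eqref{eq_grad} gives $(1+c)Q'\nabla Q=c\,Q\nabla Q'$. Coprimality and degrees force $(1+c)\nabla Q=c\nabla Q'=0$. This is impossible, since neither $Q$ nor $Q'$ is a square.

The condition that $\pi N$ be symmetric is a linear system for $\pi$ with coefficients in $\gf_q$. It therefore has a nonscalar solution over $\gf_q$. The transpose $\rho$ of this solution satisfies $M(\rho x,y)=M(x,\rho y)$ for all $M\in\M$, and so does every $\rho'\in\gf_q[\rho]$. Suppose that $\rho'x=0$ with $x\ne0$. Then $M(x,\rho'y)=0$ for all $M$ and $y$. Since $M(x,\cdot)$ runs over $V^\ast$, we get $\rho'=0$. Hence $\gf_q[\rho]$ is a field $\gf_{q^s}$ with $s\ge2$.

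By \eqref{eq_lift}, the forms in $\M$ are the traces of the forms in a spread set $\M'$ of dimension $t/s$ over $\gf_{q^s}$. As $\M'$ is an $\gf_q$-space, it is linear over $\gf_{q^s}$ by Corollary \ref{cor_linear}. By induction $\M'$ is classical, and hence so is $\M$.
\end{IEEEproof}

\subsection{Case 2: Spread Sets with Classical Linear Part}

We begin with a combinatorial lemma. It is modelled on the decomposition of graphs that have no induced path on four vertices \cite{Sei}.

Let $(a_{il})$ be a square matrix with zero diagonal over a field of characteristic two, and let $S$ be a set of indices. A subset $X\subseteq S$ is a \emph{module} of $S$ if row $i$ is constant on $X$ for every $i\in S\setminus X$. A module of a module of $S$ is a module of $S$. A \emph{twin} is a module with two elements. We say that $S$ \emph{splits} if it is the disjoint union of two nonempty modules.

\begin{Lemma}\label{le_split}
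Suppose that the matrix $G_S=\bigl(\sum_{l\notin S}a_{il}a_{jl}\bigr)_{i,j\in S}$ is singular for every nonempty $S$. Then
\begin{equation}\label{eq_sums}
\sum_la_{il}=0,\qquad\sum_la_{il}a_{jl}=a_{ij}a_{ji}\quad(i\ne j),
\end{equation}
and every $S$ with $|S|\ge2$ splits.
\end{Lemma}
\begin{IEEEproof}
The case $|S|=1$ gives the first equation. The diagonal entries of $G_{\{i,j\}}$ are then $a_{ij}^2$ and $a_{ji}^2$, which gives the second.

Suppose that $S$ is a minimal set with at least two elements that does not split. Then $\nu=|S|\ge3$. By repeated splitting, every proper subset of $S$ with at least two elements has a twin.

{\bf Step 1: $S$ has no twin.}

Suppose that $\{j,k\}$ is a twin of $S$. Split $S\setminus\{k\}=X\cup Y$ with $j\in Y$. Every row in $X$ is constant on $Y\cup\{k\}$. Next split the proper subset $X\cup\{k\}=X'\cup Y'$ with $k\in Y'$. A row in $X'$ is constant on $Y'$ and on $Y\cup\{k\}$. These sets meet, and their union is $S\setminus X'$. A row in $Y$ or in $Y'$ is constant on $X'$. Thus $X'$ and its complement split $S$, a contradiction.

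It follows that $S$ has no module $X$ with $2\le|X|<\nu$.

{\bf Step 2: For each $v\in S$, the set $S\setminus\{v\}$ has exactly one twin.}

Choose a twin $E_v$ of $S\setminus\{v\}$ for each $v$. By Step 1, row $v$ is the only row in $S\setminus E_v$ that is not constant on $E_v$. So the $E_v$ are $\nu$ distinct edges on the vertex set $S$, and they contain a cycle.

If $E_v$ is an edge of this cycle, then $v$ is a vertex of it. Otherwise row $v$ would be constant on all the other edges of the cycle, and hence on $E_v$. By counting, the edges of the cycle are exactly the $E_v$ with $v$ on the cycle. Its vertices therefore form a module, which must be $S$. Consequently each $E_v$ is determined by the other $\nu-1$ edges. Since the choices were arbitrary and independent, $E_v$ is unique.

{\bf Step 3: The shape of the rows.}

We claim that there is a permutation $\varphi$ of $S$, with no cycle of length one or two, such that
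\begin{equation}\label{eq_cycle}
a_{il}=\beta_i+\kappa_i\,\delta_{l,\varphi(i)}\qquad(i,l\in S,\ i\ne l),
\end{equation}
where all $\kappa_i\neq0$. If $\nu=3$, this holds for either $3$-cycle by Step 1.

Let $\nu\ge4$ and $v\in S$. By Step 2, one part of a splitting of $S\setminus\{v\}$ is a single point $i$. Row $i$ is constant on $S\setminus\{i,v\}$. It takes a different value at $v$, because $S\setminus\{i\}$ is not a module. As $\nu\ge4$, the point $i$ determines $v$. Thus $\varphi(i)=v$ defines a permutation without fixed points. A cycle of length two would be a twin of $S$. This proves the claim.

{\bf Step 4: $G_S$ is nonsingular.}

By \eqref{eq_sums}, the $(i,j)$ entry of $G_S$ is $a_{ij}a_{ji}+\sum_{l\in S}a_{il}a_{jl}$, also when $i=j$. Substituting \eqref{eq_cycle}, we obtain
$$(G_S)_{ij}=\kappa_i^2\delta_{ij}+(\nu+1)\beta_i\beta_j+\beta_i\kappa_j+\kappa_i\beta_j .$$
Put $\sigma=\sum_i\beta_i/\kappa_i$. Divide row and column $i$ by $\kappa_i$, and use $\det(I+XY)=\det(I+YX)$. This gives
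$$\frac{\det G_S}{\prod_i\kappa_i^2}=\det\left(I_2+\begin{pmatrix}\nu+1&1\\1&0\end{pmatrix}\begin{pmatrix}\sigma^2&\sigma\\\sigma&\nu\end{pmatrix}\right)=1,$$
contrary to the hypothesis.
\end{IEEEproof}

\begin{Th}\label{th_Kantor}
Let $q\ge8$, and let $\M$ be a spread set over $\gf_q$ whose linear part is classical. Then, after an $\gf_q$-linear identification of $V$ with $\gf_{2^n}$, $\M$ is the spread set of $\circ_f$ for a Kantor polynomial $f$ over $\gf_q$.
\end{Th}
\begin{IEEEproof}
We may assume that $t\geq2$ and $V=\gf_{2^n}$, and that $N_z$ is the matrix of $\tr_{n/m}(c^2xy)$ in a basis $b_1,\dots,b_t$. Here $z_i=\tr_{n/m}(cb_i)$.

{\bf Step 1: The shape of $A_0$.}

Let $\Omega=(b_i^{q^l})_{l,i}$ and $\mathbf c=(c_l)$, where $c_l=c^{q^l}$ and $l\in\Z_t$. The matrix $\Omega$ is invertible, and
$$z=\Omega^{\mathsf T}\mathbf c,\qquad N_z=\Omega^{\mathsf T}\diag(c_l^2)\,\Omega,\qquad A_0(z)=\Omega^{\mathsf T}A'\,\Omega,$$
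where $A'$ is an alternating matrix of linear forms in the $c_l$. The vectors $\mathbf c$ span $\gf_{2^n}^t$, so these equations remain valid when the $c_l$ are regarded as indeterminates. By \eqref{eq_det} and \eqref{eq_root},
\begin{equation}\label{eq_norm}
P(\mathbf c,A')=c_0c_1\cdots c_{t-1}.
\end{equation}
The terms of degree $t-1$ give $\sum_{i<j}A'_{ij}/(c_ic_j)=0$. A monomial $c_l/(c_ic_j)$ with $l\ne i,j$ can occur only once in this sum. Hence $A'_{ij}=a_{ji}c_i+a_{ij}c_j$ for some matrix $(a_{ij})$ with zero diagonal. The bilinear form with matrix $A_0(z)$ is thus
$$\sum_{i\ne j}a_{ji}\,c^{q^i}\bigl(x^{q^i}y^{q^j}+x^{q^j}y^{q^i}\bigr).$$
It takes values in $\gf_q$, so $a_{j+1,i+1}=a_{ji}^q$. Writing $\gamma(d)=a_{0d}$, we have $a_{ji}=\gamma(i-j)^{q^j}$. The form becomes
\begin{equation}\label{eq_A0}
\tr_{n/m}\bigl(c\,(xh(y)+yh(x))\bigr),\qquad\text{where}\quad h(y)=\sum_{j\ne0}\bigl(\gamma(-j)\,y\bigr)^{q^j}.
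\end{equation}

{\bf Step 2: A chain of subgroups.}

We have $T(\mathbf c,A')=\prod_l\bigl(1+c_le_l(1+\sum_ia_{il}e_i)\bigr)$. For a nonempty $S\subseteq\Z_t$, the coefficient of $\prod_{l\notin S}c_l$ in \eqref{eq_norm} therefore gives
$$\sum_{\psi}\ \prod_{i\in S}a_{i,\psi(i)}=0,$$
where $\psi$ runs over the injections $S\to\Z_t\setminus S$. The left side is the sum of the minors of order $|S|$ of $(a_{il})_{i\in S,\,l\notin S}$. By the Cauchy--Binet formula, its square is $\det G_S$. So Lemma \ref{le_split} applies.

Let $H$ be a nontrivial subgroup of $\Z_t$. Split $H=X\cup Y$ with $|Y|\ge|H|/2$. For each $i\in X$, the function $\gamma$ is constant on $Y-i$. These sets lie in $H\setminus\{0\}$, so any two of them meet. Their union is $H\setminus H'$, where $H'=\{d\in H:X+d=X\}$ is a proper subgroup of $H$. Hence $\gamma$ is constant on $H\setminus H'$.

Repeating this argument, we obtain subgroups
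$$\Z_t=H_0\supsetneq H_1\supsetneq\cdots\supsetneq H_{r+1}=\{0\}$$
such that $\gamma$ has a constant value $\gamma_k$ on each layer $H_k\setminus H_{k+1}$. After omitting subgroups, we may assume that $\gamma_k\ne\gamma_{k-1}$ for $1\le k\le r$.

{\bf Step 3: If $t$ is even, then $\gamma_0=0$ and $|H_1|$ is odd.}

Let $H_u$ be the last subgroup of even order in the chain. Then $H_u\setminus H_{u+1}$ is the only layer of odd size. The first equation in \eqref{eq_sums} gives $\gamma_u=0$. It follows that the sum of $\gamma$ over $H_u\setminus\{0\}$ is zero.

Suppose that $u\ge1$, and choose $d\in H_{u-1}\setminus H_u$. We evaluate $\sum_la_{0l}a_{dl}$ on the cosets of $H_u$. On a coset other than $H_u$ and $d+H_u$, both rows are constant, and the coset has even size. On each of the two remaining cosets, one row is constant and the other has sum zero. The total is therefore zero. But $a_{0d}a_{d0}=\gamma_{u-1}^{1+q^d}\neq0$, contrary to \eqref{eq_sums}. Hence $u=0$, as claimed.

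{\bf Step 4: Conclusion.}

Put $\zeta_0=\gamma_0$ and $\zeta_k=\gamma_k+\gamma_{k-1}$ for $1\le k\le r$. Identify $\Z_t$ with the Galois group of $\gf_{2^n}/\gf_q$, and let $L_k$ be the fixed field of $H_k$. The fields $L_k$ form a chain. By Step 3, the degree $[\gf_{2^n}:L_k]=|H_k|$ is odd whenever $\zeta_k\ne0$. So
$$f(y)=\sum_{k=0}^r\tr_{\gf_{2^n}/L_k}(\zeta_ky)$$
is a Kantor polynomial over $\gf_q$. It differs from $h(y)$ by a constant multiple of $y$, which does not affect \eqref{eq_A0}. Hence $\M$ consists of the forms
$$\tr_{n/m}\bigl(c^2xy+c\,(xf(y)+yf(x))\bigr),\qquad c\in\gf_{2^n}.$$
Their absolute traces are the forms $\tr_{n/1}(c^2(x\circ_fy))$, as required.
\end{IEEEproof}

\section{The Equivalence Problem for the General Family}

\begin{IEEEproof}[Proof of Theorem \ref{th_main}]
The case $t=1$ is trivial. Let $t\ge2$ and $q>2t^4$, and let $\star$ be any balanced presemifield on $V$. By Theorem \ref{th_structure}, the linear part of its spread set is a linear spread set. By Theorem \ref{th_linear}, this linear part is classical. Theorem \ref{th_Kantor} now gives
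\begin{equation}\label{eq_iso}
x\star y=L\bigl(\theta(x)\circ_f\theta(y)\bigr),
\end{equation}
where $\theta:V\to\gf_{2^n}$ is an $\gf_q$-linear bijection, $L$ is an additive bijection and $f$ is a Kantor polynomial over $\gf_q$.

For the last assertion we may assume $n\ge2$. If $q\ge n^4$, then $m\ge4$, and so $2t^4<n^4\le q$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{th_fun}]
1) Put $\Phi_r(x,y)=F_r(x+y)+F_r(x)+F_r(y)$. The spread set of $\star_F$ consists of the forms
$$\tr_{n/m}(c^2xy)+\sum_{r=0}^{m-1}\tr_{n/m}\Bigl(\bigl(c^2\Phi_r(x,y)\bigr)^{2^{n-r}}\Bigr),\qquad c\in\gf_{2^n}.$$
The summands indexed by $r$ are alternating, so the vector $z$ in \eqref{eq_normal} is an $\gf_q$-linear function of $c$. For $r\ne0$, the summand of index $r$ is therefore $A_{1-r}(z)$. The linear part consists of the forms $\tr_{n/m}(c^2(x\star_{F_0}y))$. By Theorem \ref{th_structure}, we have $\Phi_r=0$, and hence $F_r=0$, for $r\ne0,1$. The same theorem shows that $\star_{F_0}$ has no zero divisors.

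2) If $F$ is pseudo-planar, then $\star_F$ satisfies \eqref{eq_iso}. Taking $x=y$ gives $L(\theta(x)^2)=x^2$. This determines $L$ and yields \eqref{eq_explicit}. The converse follows from Result \ref{res_Kantor}.
\end{IEEEproof}

\section{Applications}

Our first application needs no assumption on the size of the nucleus.

\begin{Cor}\label{cor_center}
The center of a commutative semifield of even order is either $\gf_2$ or the whole middle nucleus.
\end{Cor}
\begin{IEEEproof}
Let $\gf_q$ be the middle nucleus, and let $\M$ be the spread set. We may assume $q\ge8$. For $\lambda\in\gf_q^\ast$, the equation $\lambda\M=\M$ says that for each additive $\ell:V\to\gf_2$ there is an additive $\ell'$ with $\ell((\lambda\star x)\star y)=\ell'(x\star y)$. Taking $y=1$ shows that $\ell'(x)$ can only be $\ell(\lambda\star x)$. Thus $\lambda\M=\M$ if and only if $\lambda$ is central. Now apply Corollary \ref{cor_linear}.
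\end{IEEEproof}

The next corollary contains Pepe's theorem. For large $q$, it also extends the Cohen--Ganley theorem from $t=2$ to all powers of two.

\begin{Cor}
Let $q=2^m>2t^4$, and let $\mathbb S$ be a commutative semifield of order $q^t$ with $\gf_q$ in its middle nucleus. If $t$ is a power of two, or if the center of $\mathbb S$ is not $\gf_2$, then $\mathbb S$ is a field.
\end{Cor}
\begin{IEEEproof}
If $t$ is a power of two, the only Kantor polynomial over $\gf_q$ is $0$, and Theorem \ref{th_main} applies. In the other case, the spread set is linear by Corollary \ref{cor_center}, and classical by Theorem \ref{th_linear}. It remains to recall that a semifield isotopic to a field is a field.
\end{IEEEproof}

\begin{Cor}\label{cor_reduction}
Let $q=2^m\ge8$. Suppose that every commutative $\gf_q$-bilinear presemifield of dimension $t$ is isotopic to a field. Then every commutative semifield of order $q^t$ with $\gf_q$ in its middle nucleus belongs to the Kantor family.
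\end{Cor}
\begin{IEEEproof}
Let $M^{(1)},\dots,M^{(t)}$ be a basis of the linear part of the spread set. By Theorem \ref{th_structure}, the map $(x,y)\mapsto(M^{(i)}(x,y))_{i}$ is a commutative $\gf_q$-bilinear presemifield multiplication. Its spread set is this linear part, which is therefore classical by Lemma \ref{le_field}. Apply Theorem \ref{th_Kantor}.
\end{IEEEproof}

\begin{example}
The term $F_1$ in Theorem \ref{th_fun} cannot be dropped. For $t=3$, Qu \cite{Qu} proved that $F(x)=cx^{2(q+1)}+c^qx^{2(q^2+1)}$ is pseudo-planar. Here $F_0=0$. Writing $c=\zeta^{2q}$, we have $\star_F=\circ_f$ with $f(x)=\tr_{n/m}(\zeta x)$. If $c\ne0$ and $q\ge4$, then $A_0\neq0$, so the spread set is not linear. By Lemma \ref{le_field}, the presemifield is not isotopic to a field. This corrects a remark in \cite[Section V]{Qu}: the field $\gf_q$ lies in the middle nucleus but not in the center, so Menichetti's theorem does not apply.
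\end{example}

\section{Conclusion}

We have shown that the Kantor family contains all commutative semifields of even order with $q>2t^4$, and we have determined the pseudo-planar functions of the form \eqref{eq_family} in that range. The bound was needed only for Lemma \ref{le_CM}. All other steps hold for $q\ge8$ in every dimension. By Corollary \ref{cor_reduction}, a positive answer to the following question would complete the classification whenever the middle nucleus has more than four elements.

\begin{Prob}
Is every commutative semifield of even order whose center has at least eight elements a field?
\end{Prob}

Lemma \ref{le_levels} needs three levels, so our method does not reach the middle nuclei $\gf_2$ and $\gf_4$. These two cases also remain open.

\end{document}
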